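# Long and infinite lifetimes of superdiffusion in non-integrable spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In isotropic spin chains, superdiffusion survives long after integrability is broken. Soliton arguments and simulations have suggested lifetimes $t^*\sim\delta^{-3}$ at distance $\delta$ from the integrable Ishimori chain, and $t^*\sim T^{-8}$ in the classical Heisenberg chain. We prove an inequality that bounds the spin diffusivity from below in terms of one local observable: the torque that spoils conservation of the bilocal Yangian charge. With no further assumption, it shows that the diffusivity of the Hamiltonian chains diverges as a power of $1/\delta$ and of $1/T$. It also shows that energy-conserving noise of amplitude $\epsilon$ gives $t^*\gtrsim\epsilon^{-6}$ up to logarithms. For an explicit local, isotropic, non-Hamiltonian perturbation, which destroys every higher local charge, we prove that diffusion is never restored. For the Hamiltonian chains we obtain $t^*\gtrsim\delta^{-6}$ and $t^*\gtrsim T^{-14}$ up to logarithms, provided that the torque has an at most logarithmic correlation time. We support this proviso by symmetry and by spin-wave theory, but do not prove it.

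***Introduction*—** Hydrodynamics predicts that a chaotic, rotation-invariant chain transports spin diffusively [1]. Integrable chains with the same symmetry are superdiffusive instead, with a diffusivity that grows as $t^{1/3}$. This is seen numerically in the classical Ishimori chain [2, 3], and has recently been proved for the spin-1/2 Heisenberg chain at infinite temperature (see [4] and references therein). An isotropic perturbation is expected to end this growth, but only slowly [5]. The practical question is how long superdiffusion lasts.

The available answers are heuristic or numerical, and they differ. McRoberts and Moessner [6] argued from collisions of large solitons that $t^*\sim\delta^{-3}$, and fitted $t^*\sim T^{-8}$ in the classical Heisenberg chain. McCarthy, Gopalakrishnan and Vasseur [7] found an exponent close to 6 for noisy and periodically driven perturbations. We know of no proved power-law bound for this crossover. The one established in [4] is caused by an anisotropy that preserves integrability.

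Here we replace soliton kinetics by an exact sum rule for the level-one Yangian charge [8]. Bounding diffusion with truncated bilocal operators goes back to Prosen [9], and is developed in [4, 10, 11]. That a slowly relaxing operator enforces a large conductivity is the memory-matrix principle of Jung and Rosch [12]. Our contribution is a rigorous bound of this kind for non-integrable chains, which needs no conserved quantity beyond spin.

For noisy couplings we prove the exponent 6 as a lower bound, and find perturbations for which the lifetime is infinite. For the Hamiltonians of [6] we prove power-law divergences with smaller exponents. We also show that lifetimes as short as those proposed in [6] require a long memory in one explicit observable, except at high temperature.

We first define the models and the torque, then state and prove the inequality. We apply it near the integrable point, first without and then with noise, and finally at low temperature.

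***Superdiffusion in the Ishimori–Heisenberg chains*—** We use the family of [6], with unit vectors $S_x$ on an open chain and $J=1$:

$$
\mathcal H=-\frac2\gamma\sum_x\ln\Big[1-\frac\gamma2(1-c_x)\Big],\qquad c_x=S_x\cdot S_{x+1},\qquad \delta=1-\gamma\in[0,1]. \tag{1}
$$

The Ishimori chain is $\delta=0$ and the Heisenberg chain is $\delta=1$. The equations of motion are

$$
\dot S_x=j_{x-1}-j_x,\qquad j_x=f_x\,S_{x+1}\times S_x,\qquad f_x=\Big[1-\frac\gamma2(1-c_x)\Big]^{-1}\ge1. \tag{2}
$$

Averages are taken in the Gibbs state at temperature $T\in(0,\infty]$. We write $\|A\|_p=\langle|A|^p\rangle^{1/p}$, $\|A\|=\|A\|_2$ and $\Delta_tA=A(t)-A(0)$, and set

$$
m=\langle c_x\rangle\ge0,\qquad \chi=\frac{1+m}{1-m},\qquad \Lambda^2=1+\chi\|j_x\|^2 .
$$

Here $\chi$ is the static susceptibility. We exclude the single point $\delta=0$, $T=\infty$, where $\Lambda$ diverges. The chain is taken long enough to contain every profile used below, and no constant depends on its length.

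For a profile $b_x$, let $S[b]=\sum_xb_xS_x$, $|b|^2=\sum_xb_x^2$ and $\nabla b_x=b_{x+1}-b_x$. We define the diffusivity by

$$
D(t)=\sup_b\frac{\|\Delta_tS[b]\|^2}{2\chi t\,|\nabla b|^2}. \tag{3}
$$

This is the time-averaged Green–Kubo integral of the spin current, maximised over wavevectors. For ordinary diffusion it tends to the diffusion constant. If the spin correlator is non-negative, the inequality $1-\cos kx\le x^2(1-\cos k)$ shows that $2tD(t)$ is at most the mean-square displacement.

All our proofs concern $D_*=\max\{1,\sup_tD(t)\}$. To convert this to a lifetime we follow [6], where $D(t)$ grows as $(t/\chi^2)^{1/3}$ until it saturates:

$$
t^*\sim\chi^2D_*^3. \tag{4}
$$

The fit parameter $\mathcal D$ of [6] is proportional to $D_*/\chi^2$. The scalings proposed there are therefore $D_*\sim\delta^{-1}$ and $D_*\sim T^{-2}$.

***The Yangian torque*—** The level-one Yangian charge is $Y=\sum_{x>y}S_x\times S_y$. Equation (2) gives $\dot Y=\sum_xj_x\times(S_x+S_{x+1})$. Since $f_x(1+c_x)+\delta f_x(1-c_x)=2$,

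$$
j_x\times(S_x+S_{x+1})=2(S_x-S_{x+1})+w_x,\qquad w_x=\delta f_x(1-c_x)(S_{x+1}-S_x). \tag{5}
$$

The first term telescopes. Thus $Y$ is conserved up to boundary terms at $\delta=0$, and otherwise changes through the local *torque* $w_x$.

Let $\ell$ be a power of two. Take the tent $a_x=\max(0,1-|x|/\ell)$, and put $\phi_x=a_xa_{x+1}$ and $W=\sum_x\phi_xw_x$. The Green–Kubo integral of the torque on this scale is

$$
\Gamma(t)=\frac1{2t|\phi|^2}\Big\|\int_0^tW(s)\,ds\Big\|^2. \tag{6}
$$

Fix $0<\vartheta<1/3$. In the next statement and its proof, $C$ and the constants implied by $\lesssim$ depend only on $\vartheta$.

**Theorem.** *Suppose that $D_*<\infty$. Let $\ell\ge\ell_0:=C\chi(\Lambda D_*)^{2/\vartheta}$ and $\Gamma_*=\sup_{t\le\chi\ell}\Gamma(t)$. Then*

$$
D_*\,\Gamma_*\,\ln^2(\ell/\chi)\gtrsim\chi . \tag{7}
$$

*Moreover,*

$$
D_*\gtrsim\Lambda^{-1}\big(\chi\|w_x\|^2\big)^{-\vartheta/2}. \tag{8}
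$$

***Superdiffusion from a sum rule*—** The equal-time overlap of $Y$ with the spin current is of order $\chi$, and it can be written as an integral over frequencies. We show that low frequencies contribute little if spin spreads diffusively. The overlap must then come from higher frequencies, where it is controlled by the torque.

*Step 1: static estimates.* The Gibbs state is a Markov chain in $x$, in either direction. For static estimates we extend it to all of $\mathbb Z$. Given the spins up to site $x$, the variable $c_x$ has a fixed law and the azimuth of $S_{x+1}$ about $S_x$ is uniform. Hence $j_x$ and $\eta_x=S_x-mS_{x-1}$ are martingale differences whose lengths are independent of the past. Also

$$
S_x=\sum_{z\le x}m^{x-z}\eta_z,\qquad |\eta_x|^2=(1-m)^2+2m(1-c_{x-1}),\qquad\|\eta_x\|^2=1-m^2 .
$$

The density of $c_x$ is log-concave, so $\langle(1-c_x)^n\rangle\le n!\,(1-m)^n$. This gives $\|\eta_x\|_p\le C_p\sqrt{1-m}$.

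Convolution with $m^x$ has norm at most $(1-m)^{-1}$. For $p\ge2$ and any antisymmetric kernel $K$, it follows that

$$
\|S[b]\|_p\le C_p\sqrt\chi\,|b|,\qquad \Big\|\sum_{x,y}K_{xy}\,S_x\times S_y\Big\|^2\le2\chi^2\sum_{x,y}K_{xy}^2 . \tag{9}
$$

The first bound is Burkholder's inequality, and $C_2=1$. For the second, rewrite the sum as $2\sum_z\eta_z\times\sum_{z'<z}\tilde K_{zz'}\eta_{z'}$, where $\sum\tilde K^2\le(1-m)^{-4}\sum K^2$, and use martingale orthogonality twice.

Orthogonality of the $j_x$ gives $\|\dot S[b]\|=\|j_x\|\,|\nabla b|$, and so $D(t)\le t\Lambda^2/\chi^2$.

*Step 2: the overlap.* Let $Y_a=\sum_{x>y}a_xa_y\,S_x\times S_y$. Let $M=S[\psi]$, where $\psi$ is the unit tent of half-width $2\ell$ centred at $x=\ell$. Then $\dot M=\sum_z\nabla\psi_z\,j_z$, and $\nabla\psi=1/2\ell$ throughout the support of $a$.

The current $j_z$ has zero mean given the spins on either side of its bond. So $\langle(S_x\times S_y)\cdot j_z\rangle$ vanishes unless $y\le z<x$. In that case it equals $\kappa\,m^{x-y-1}$, with $\kappa=\langle f_z(1-c_z^2)\rangle$.

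The density of $c_z$ is non-decreasing, and is therefore a mixture of uniform laws on intervals ending at 1. Each of these satisfies $\langle1-c^2\rangle\ge\frac23\langle1-c\rangle$. Hence $\kappa\ge\frac23(1-m)$, and for $\ell\ge2\chi$,

$$
\langle Y_a\cdot\dot M\rangle=\frac{\kappa}{2\ell}\sum_{x>y}a_xa_y\,(x-y)\,m^{x-y-1}\gtrsim\frac{\kappa}{(1-m)^2}\gtrsim\chi . \tag{10}
$$

For the lower bound, keep only the terms with $|x|,|y|\le\ell/2$ and $x-y\le(1-m)^{-1}$.

*Step 3: the time derivative.* Summation by parts and Eq. (5) give $\dot Y_a=W+R$, where

$$
R=2\sum_x\phi_x(S_x-S_{x+1})+\sum_x\nabla a_x\;j_x\times\Big(\sum_{y<x}a_yS_y-\sum_{y>x+1}a_yS_y\Big).
$$

The first sum has norm $\lesssim\sqrt{\chi/\ell}$. The second is the difference of a forward and a backward martingale, each of norm at most $|\nabla a|\,\|j_x\|\sqrt\chi\,|a|$. Therefore

$$
\|R\|\lesssim\Lambda. \tag{11}
$$

*Step 4: slow spin implies slow $Y_a$.* Put $\xi=\sqrt{tD(t)}$. We claim that

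$$
\|\Delta_tY_a\|\lesssim\chi\ell\,(\xi/\ell)^\vartheta. \tag{12}
$$

The kernel of $Y_a$ is $K_{xy}=\frac12\operatorname{sgn}(x-y)\,a_xa_y$. For $r=1,2,4,\dots,\ell$, let $K^r$ be its bilinear interpolation from the grid $r\mathbb Z^2$. Then $K^1=K$ and $K^\ell=0$. So $Y_a=\sum_{r<\ell}Y_r$, where $Y_r$ has kernel $K^r-K^{2r}$.

On grid cells that avoid the diagonal, $K$ is already bilinear. Consequently

$$
Y_r=\sum_{|i-i'|\le4}G_{ii'}\,M_i\times M_{i'},\qquad|G_{ii'}|\le1,\qquad|i|,|i'|\le\ell/r .
$$

Here $M_i=S[e_i]$, and $e_i$ is the unit tent of half-width $r$ centred at $ir$.

We bound $\Delta_tY_r$ in two ways. First, Eq. (9) and stationarity give $\|\Delta_tY_r\|\lesssim\chi\sqrt{\ell r}$.

Second, Eq. (3) gives $\|\Delta_tM_i\|\lesssim\xi\sqrt{\chi/r}$, while Eq. (9) gives $\|M_i\|_p\le C_p\sqrt{\chi r}$. Take $p>4$ and $1/q=1/2-1/p$. Interpolating between $L^2$ and $L^p$,

$$
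\|\Delta_tM_i\|_q\lesssim\sqrt{\chi r}\,(\xi/r)^\theta,\qquad\theta=\frac{p-4}{p-2}.
$$

Apply Hölder's inequality to each of the $O(\ell/r)$ terms of $\Delta_tY_r$. This yields $\|\Delta_tY_r\|\lesssim\chi\ell\,(\xi/r)^\theta$.

The first bound increases geometrically with $r$ and the second decreases. Summing the smaller of the two gives $\chi\ell\,(\xi/\ell)^{\theta/(1+2\theta)}$. Choosing $p$ so that $\theta/(1+2\theta)=\vartheta$ proves Eq. (12).

*Step 5: the frequency decomposition.* Time evolution is unitary in $L^2$. Choose any $t_0>0$, and let $t$ run over $2^nt_0$ with $n\in\mathbb Z$. Let $P_t$ be the spectral projection onto frequencies $1/t<|\omega|\le2/t$. On this band $|e^{i\omega t}-1|\ge2\sin\frac12$, so

$$
\|P_tA\|\lesssim\|\Delta_tA\|,\qquad\|P_tA\|\lesssim\frac1t\Big\|\int_0^tA\,ds\Big\|,\qquad\|P_t\dot A\|\le\frac2t\|P_tA\| .
$$

In particular, $\|P_tM\|\lesssim\sqrt{\chi tD(t)/\ell}$ and $\|P_tW\|\lesssim\sqrt{\ell\,\Gamma(t)/t}$.

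Since $\dot M$ has no zero-frequency part, the sum rule (10) reads

$$
\chi\lesssim\sum_t\langle P_tY_a\cdot P_t\dot M\rangle .
$$

For $t\le t_0$, write the summand as $-\langle P_t(W+R)\cdot P_tM\rangle$ and use Eq. (11). For $t>t_0$, bound it by $2t^{-1}\|P_tY_a\|\,\|P_tM\|$ and use Eq. (12). Dividing by $\chi$ gives

$$
1\lesssim\sum_{t\le t_0}\sqrt{\frac{D(t)\Gamma(t)}{\chi}}+\Lambda\sum_{t\le t_0}\sqrt{\frac{tD(t)}{\chi\ell}}+\sum_{t>t_0}\sqrt{\frac{\chi\ell D(t)}{t}}\left(\frac{tD(t)}{\ell^2}\right)^{\vartheta/2}. \tag{13}
$$

This holds for every $t_0$ and every $\ell\ge2\chi$, with no assumption on the dynamics. Bands with $t\gg\sqrt\chi\,\ell^{3/2}$ are negligible by Eq. (9) alone. Only finite times matter, so the chain length may be sent to infinity first.

*Step 6: choice of scales.* Take $t_0=\sigma^2\chi\ell/(\Lambda^2D_*)$ with $\sigma<1$. The second and third terms of Eq. (13) are bounded by geometric series. They are $\lesssim\sigma$ and $\lesssim\sigma^{-1}\Lambda D_*(\chi/\ell)^{\vartheta/2}$ respectively. Fix $\sigma$ small, and then the constant in $\ell_0$ large. Both terms can then be absorbed, leaving

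$$
\sum_{t\le t_0}\sqrt{D(t)\Gamma(t)}\gtrsim\sqrt\chi . \tag{14}
$$

The terms with $t\le\chi^2/\Lambda^2$ sum to $\lesssim\sqrt{\Gamma_*}$, because $D(t)\le t\Lambda^2/\chi^2$. There are $\lesssim\ln(\ell/\chi)$ other terms, each at most $\sqrt{D_*\Gamma_*}$. This proves Eq. (7).

For Eq. (8), note that the mean of $w_x$ given the spins up to $x$ is $-\mu S_x$. The Cauchy–Schwarz inequality gives $\mu\le\|w_x\|\sqrt{(1-m)/2}$. Splitting $W$ into a martingale and $-\mu S[\phi]$ then gives $\|W\|\le2\|w_x\|\,|\phi|$, so $\Gamma(t)\le2t\|w_x\|^2$. Equation (14) becomes $\ell\|w_x\|^2\gtrsim1$. Taking $\ell<2\ell_0$ proves Eq. (8). ∎

***Superdiffusion near an integrable point*—** Fix $T<2$ and let $\delta\to0$; implied constants may now depend on $T$. The Gibbs weight of a bond is $f_x^{-2/\gamma T}$, so $\langle f_x^2\rangle$, $\chi$ and $\Lambda$ stay bounded. Also $\|w_x\|^2=2\delta^2\langle f_x^2(1-c_x)^3\rangle\lesssim\delta^2$.

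Define the correlation time of the torque as $\tau=\max\{1,\Gamma_*/\|w_x\|^2\}$. Unless $D_*$ already exceeds $\delta^{-2}$, we can take $\ell$ to be a large fixed power of $1/\delta$. The theorem then gives

$$
D_*\gtrsim\delta^{-\vartheta}\qquad\text{and}\qquad D_*\gtrsim\frac{1}{\tau\,\delta^2\ln^2(1/\delta)} . \tag{15}
$$

The first bound is an unconditional power-law divergence. By the second, $D_*\sim1/\delta$ is possible only if $\tau$ diverges nearly as fast as $1/\delta$. If $\tau$ stays bounded, as in a golden-rule treatment with finite rates, then $t^*\gtrsim\delta^{-6}/\ln^6(1/\delta)$.

Symmetry suggests that $\tau$ does stay bounded. The map $S_x\to-S_{-x}$ preserves all the scalar Ishimori charges [13] and the total torque, but reverses the magnetisation and the spin current. Combine it with a half-turn that restores the magnetisation. It follows that the mean torque vanishes in every generalised Gibbs state, whereas the mean current does not. Solitons therefore carry no ballistic torque, and the mechanism behind the slow tail of the current correlator [5] does not apply to $w$. This is a physical argument, not a bound on $\tau$.

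Infinite temperature, where the $\delta$-dependence was simulated in [6], is special for the family (1). With $u=(1+c_x)/2$,

$$
\|w_x\|^2=16\delta^2\int_0^1\frac{(1-u)^3\,du}{(\delta+\gamma u)^2}\simeq16\,\delta .
$$

Nearly antiparallel bonds make the torque of order $\sqrt\delta$ instead of $\delta$. A bounded $\tau$ then gives $D_*\gtrsim1/\delta$ up to logarithms, which is the exponent of [6] as a lower bound. This singularity may contribute to the disagreement between [6] and [7].

***Superdiffusion with noisy couplings*—** For noisy perturbations, the correlation time can be bounded rigorously. We use noise that respects the conservation laws, in the spirit of [14]. Take the Ishimori chain at fixed $T<\infty$, and let observables evolve by

$$
\dot A=\{A,\mathcal H\}+\sum_xg_x(t)\,X_xA . \tag{16}
$$

Here $X_x$ are the translates of a smooth, local, divergence-free vector field that conserves $\mathcal H$ and the total spin. The couplings $g_x=\pm\epsilon$ are independent, unbiased telegraph signals with flip rate $\nu$. Averages now include the noise, and constants may depend on $T$, $X$ and $\nu$.

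Every realisation of Eq. (16) preserves the Gibbs state. The couplings are therefore independent of the spins at equal times. The proof above needs three modifications.

1. The new term in $\dot S[b]$ has norm $\lesssim\epsilon|\nabla b|$. It averages to zero in Eq. (10).
2. The function $X_xY$ is local, because $X_x$ conserves the total spin of the sites it moves. The torque becomes $w_x=g_xX_xY$.
3. The difference $X_xY_a-\phi_xX_xY$ consists of terms of size $1/\ell$, each multiplying at most one partial sum of $a_yS_y$. Its norm is thus $\lesssim\ell^{-1/2}$. The $O(\ell)$ such differences carry independent centred factors $g_x$, so they add $O(\epsilon)$ to $\|R\|$.

Equations (7) and (13) therefore hold, with a larger constant $\Lambda$.

The symmetric part of the generator consists of the sign flips alone, and $W$ is an eigenfunction of it with eigenvalue $-2\nu$. For an eigenfunction of this kind in a stationary Markov process, the Kipnis–Varadhan bound [15] states that $\|\int_0^tW\,ds\|^2\le Ct\|W\|^2/\nu$. Hence $\Gamma_*\lesssim\epsilon^2$. For every such $X$ and every $\nu>0$, we conclude that as $\epsilon\to0$,

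$$
D_*\gtrsim\frac{1}{\epsilon^2\ln^2(1/\epsilon)},\qquad t^*\gtrsim\frac{1}{\epsilon^{6}\ln^6(1/\epsilon)} . \tag{17}
$$

This establishes, as a lower bound for energy-conserving noise, the exponent observed in [7].

***Absence of a crossover*—** Equation (13) involves the perturbation mainly through its torque. We now break integrability with no torque at all.

Consider the block $S_1,\dots,S_4$, with neighbours $S_0$ and $S_5$. Let $S_B$ and $Y_B$ be the total spin and Yangian charge of the block, and let $U=\prod_{x=0}^4(1+c_x)$. Define a Nambu flow [16] by

$$
XA=\frac{\partial(A,\,S_B,\,Y_B,\,U)}{\partial(S_1,S_2,S_3,S_4)} . \tag{18}
$$

This is the Jacobian of eight functions with respect to the volume form on four spheres. The field $X$ is smooth, rotation invariant and divergence free, and it conserves $S_B$, $Y_B$ and $U$. It therefore conserves the Ishimori energy, the total spin and $Y$.

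**Proposition.** *Use Eq. (18) in Eq. (16), with any $\epsilon>0$, $\nu\ge0$ and $T<\infty$.*

*(a) Let $Q=\sum_xq(S_x,\dots,S_{x+n-1})$, with $q$ smooth away from antiparallel neighbours. If $Q$ is conserved for all realisations, it can be rewritten with $n\le2$. In particular, every higher local charge of the Ishimori chain is broken.*

*(b) For $\alpha<1/5$, no bound $D(t)\le A(1+t)^\alpha$ holds for all times and chain lengths.*

The case $\nu=0$ is an autonomous deterministic flow with frozen random signs.

*Proof of (a).* We first show that, for three spins with $c_1\ne c_2$ and $c_1,c_2\ne-1$, the total spin and Yangian charge are local coordinates. If not, some combination $u\cdot S_B+v\cdot Y_B$ with $(u,v)\ne0$ is stationary. This means that

$$
u+v\times\Big(\sum_{y>x}S_y-\sum_{y<x}S_y\Big)=\lambda_xS_x\qquad(x=1,2,3).
$$

Subtracting successive equations gives $v\times(S_x+S_{x+1})=\lambda_xS_x-\lambda_{x+1}S_{x+1}$. The scalar product with $S_x+S_{x+1}$ shows that all $\lambda_x$ equal one number $\lambda$.

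If $\lambda\neq0$, then $S_{x+1}=\mathcal RS_x$ for the fixed rotation $\mathcal R=(\lambda+v\times)^{-1}(\lambda-v\times)$. If $\lambda=0$, then $v\ne0$, and the same relation holds with $\mathcal R$ the half-turn about $v$. In both cases $c_1=c_2$, a contradiction.

For four generic spins, the level set $\Sigma$ of $(S_B,Y_B)$ is therefore a surface on which either $S_1$ or $S_4$ is a local coordinate. On $\Sigma$, the field $X$ is a nonzero multiple of the rotated gradient of $\ln U$.

That gradient depends on $S_5$ only through the term $S_5\cdot dS_4/(1+c_4)$. By stereographic projection, this term takes every value in the cotangent plane as $S_5$ varies. So $XS_1$ takes every tangent direction as $S_5$ varies with the other spins fixed.

Now suppose that $Q$ is conserved and $n\ge3$. Flipping a single coupling shows that $XQ=0$. Differentiate this identity with respect to $S_{2-n}$, on which $X$ does not depend. Only one term of $Q$ contributes, and we find

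$$
\big[\partial_{S_{2-n}}\partial_{S_1}\,q(S_{2-n},\dots,S_1)\big]\cdot XS_1=0 .
$$

Varying $S_5$ shows that the mixed derivative vanishes, first generically and then by continuity. Thus $q$ is a sum of two densities of range $n-1$, and induction completes the argument.

*Proof of (b).* Here $\Gamma=0$, so the first sum in Eq. (13) is absent. Assume the bound on $D(t)$, and take $\ell\approx Bt_0^{1+\alpha}$. The second term is then $O(B^{-1/2})$, which is small for large $B$. At fixed $B$, the third term is $O\big(t_0^{\alpha-\vartheta(1+\alpha)/2}\big)$. Since $\alpha<1/5$, this exponent is negative for $\vartheta$ close enough to $1/3$. Letting $t_0\to\infty$ contradicts Eq. (13). ∎

The lifetime of superdiffusion is thus infinite, however strong the perturbation. Anomalous transport has been reported in other chaotic settings [17, 18]. Here it occurs in an isotropic chain at zero magnetisation, protected by one bilocal conservation law. The flow (18) is not claimed to be Hamiltonian, and we do not claim that the exponent $1/5$ is sharp.

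***Superdiffusion at low temperature*—** We return to Hamiltonian dynamics and set $\delta=1$. As $T\to0$, the variable $1-c_x$ is exponentially distributed with mean $T$. Thus $\chi\simeq2/T$, $\Lambda^2\le5$ and $\|w_x\|^2\le12T^3$. Taking $\ell$ to be a large fixed power of $1/T$, the theorem gives

$$
D_*\gtrsim T^{-\vartheta}\qquad\text{and}\qquad D_*\gtrsim\frac1{\tau\,T^4\ln^2(1/T)} . \tag{19}
$$

The first bound proves that the diffusivity of the classical Heisenberg chain diverges as a power of $1/T$. By the second, the law $t^*\sim T^{-8}$ requires $\tau\gtrsim T^{-2}/\ln^2(1/T)$.

Spin-wave theory gives a much shorter time. To leading order, $d_x=S_{x+1}-S_x$ is a complex Gaussian field with $\langle|d_x|^2\rangle=2T$ and dispersion $\omega_k=2(1-\cos k)$. The torque is $w_x=\frac12|d_x|^2d_x$. Its linear Wick component is a gradient and drops out of the sum over sites, leaving

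$$
\sum_x\langle w_x(t)\cdot w_0(0)\rangle=4T^3\int\frac{dk\,dk'}{(2\pi)^2}\cos\Omega t,\qquad\Omega=8\sin\frac k2\,\sin\frac{k'}2\,\cos\frac{k+k'}2 . \tag{20}
$$

The stationary points with $\Omega=0$ are the saddles $(0,0)$, $(0,\pi)$ and $(\pi,0)$. Each has Hessian determinant $-4$ and contributes $1/4\pi t$ to the integral. The other stationary points give oscillating terms. Therefore

$$
\Gamma(t)\simeq\frac3\pi\,T^3\ln t .
$$

The times entering the theorem are powers of $1/T$, so this corresponds to $\tau\sim\ln(1/T)$. Provided that interactions do not produce a slower tail than this $1/t$ decay, Eqs. (4) and (19) give

$$
D_*\gtrsim\frac1{T^4\ln^3(1/T)},\qquad t^*\gtrsim\frac{1}{T^{14}\ln^9(1/T)} . \tag{21}
$$

We have not proved this proviso. Much less is needed to exceed the exponent 8, however: any bound $\tau\lesssim T^{-a}$ with $a<2$ is enough.

Equation (21) implies that the parameter $\mathcal D$ of [6] grows nearly as $T^{-2}$ or faster, instead of remaining constant. Its authors held it fixed at their lowest temperatures, but remarked that unconstrained fits suggested growth on cooling.

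***Conclusions*—** The diffusivity of a nearly integrable isotropic chain is bounded below by the inverse rate at which its Yangian charge is violated. This gives unconditional power-law divergences for the Hamiltonian chains, the exponent 6 for energy-conserving noise, and non-integrable dynamics for which diffusion never returns.

Two questions remain open. The exponents 6 and 14 for the Hamiltonian chains rest on a bound for the correlation time of the torque. This is an equilibrium two-point function of a two-spin observable, so it can be tested directly in simulations. We have also proved no upper bound on the lifetime. The memory-matrix estimate with $Y$ as the only slow variable gives $D_*\sim\chi/\Gamma$, which suggests that Eq. (7) is sharp up to logarithms.
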